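\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\qbinom}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\DeclareMathOperator\GL{GL}

\begin{document}

\title{A Short Existence Proof for Large Sets\\ of $t$-Designs over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A large set of $t$-designs over $\F_q$ splits the $k$-subspaces of $\F_q^n$ into classes that cover every $t$-subspace equally often. We give a short, self-contained proof that nontrivial large sets exist for every $t$ and every $q$. The proof uses linear algebra and counting. It needs neither a computer nor Fourier analysis.
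\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $V=\F_q^n$. A set of $k$-subspaces of $V$ that covers every $t$-subspace exactly $\lambda$ times is a (simple) $t\text{-}(n,k,\lambda;q)$ \emph{design}. A \emph{large set} $LS_q[N](t,k,n)$ is a partition of all $k$-subspaces of $V$ into $N$ such designs. We call it \emph{nontrivial} if $N\ge2$ and $t<k<n-t$.

Braun, Kohnert, \"Osterg\aa rd, and Wassermann \cite{BKOW} proved that nontrivial large sets with $t\ge2$ exist. Their proof is a list of $381$ orbits, found by computer, that form an $LS_2[3](2,3,8)$. Other computer-generated examples with $t=2$, among them an earlier $LS_3[2](2,3,6)$ of Braun, are the starting points of the recursive constructions in \cite{BKKL,KLW}.

Existence for all $t$ is due to Bao and Ji \cite{BJ}. The known route to this result is analytic. Kuperberg, Lovett, and Peled \cite{KLP} proved a local central limit theorem for regular combinatorial structures. Fazeli, Lovett, and Vardy \cite{FLV} verified its hypotheses for subspaces, and Lovett, Rao, and Vardy \cite{LRV} extended its Fourier analysis to partitions. Keevash, Sah, and Sawhney \cite{KSS} obtained single designs with any fixed $\lambda$ by a much more involved absorption argument.

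The purpose of this paper is to give an elementary proof of the following theorem.

\begin{thm}\label{thm:main}
Nontrivial large sets of $t$-designs exist over every finite field and for every $t\ge1$. More precisely, if $k>3t$ and $N\ge2$ is coprime to $q$, then an $LS_q[N](t,k,n)$ exists for infinitely many $n$.
\end{thm}

This contains the main theorem of \cite{BKOW}, whether that is read as a statement about some $t\ge2$ or about all $t\ge2$. Our dimensions $n$ are large, so the particular parameters $LS_2[3](2,3,8)$ are not recovered.

The proof sets aside some small families of subspaces, called switches. It then splits the remaining subspaces almost evenly and uses the switches to cancel the error. This is the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}, and its ingredients also have known sources. Lemma~\ref{lem:round} is the standard rounding argument underlying the Beck--Fiala theorem \cite{BF}. Lemma~\ref{lem:lattice}(a) is the local decodability argument of \cite{FLV}. Greedy generating sets and randomly placed exchanges, as in Lemmas~\ref{lem:lattice}(b) and~\ref{lem:switch}, occur in more refined forms in \cite{KSS}. Our switches are made from cosets of the codes of Delsarte \cite{Del} and Gabidulin \cite{Gab}, viewed as sets of subspaces as in \cite{KK}. The contribution here is the observation that for $k>3t$ the crudest forms of these tools suffice. All of them are proved below.

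\section{The Construction of Large Sets}
\label{sec:construction}

Fix $q$, $N\ge2$, and $k>t\ge1$, and let $n$ be sufficiently large. All constants, including those in $O(\cdot)$, depend only on $q,N,k,t$. A \emph{block} is any $k$-subspace of $V$. The number of $t$-subspaces of $V$ is
\[
d=\qbinom{n}{t}{q}=\prod_{i=0}^{t-1}\frac{q^{n-i}-1}{q^{t-i}-1},
\qquad\text{and}\qquad q^{t(n-t)}\le d\le q^{tn}.
\]

We index the coordinates of $\Z^d$ by the $t$-subspaces. For a block $K$, let $a(K)\in\Z^d$ be the characteristic vector of the set of $t$-subspaces of $K$. Writing $\|\cdot\|$ for the sum of the absolute values of the coordinates, we have $\|a(K)\|=\qbinom{k}{t}{q}$. For a set $\B$ of blocks put $a(\B)=\sum_{K\in\B}a(K)$. Let $\Lambda$ be the subgroup of $\Z^d$ generated by all $a(K)$.

The sum of all $a(K)$ is $N\lambda\one$, where $\one=(1,\dots,1)$ and
\[
\lambda=\frac1N\qbinom{n-t}{k-t}{q}.
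\]
A large set is therefore a partition $\B_1,\dots,\B_N$ of the blocks with $a(\B_i)=\lambda\one$ for all $i$. It can exist only if
\begin{equation}\label{eq:nec}
\lambda\one\in\Lambda.
\end{equation}

The first lemma splits any set of blocks almost evenly.

\begin{lem}\label{lem:round}
Every set $\C$ of blocks is a disjoint union of sets $\C_1,\dots,\C_N$ with
$\|a(\C_i)-a(\C)/N\|\le Nd\qbinom{k}{t}{q}$ for all $i$.
\end{lem}

\begin{proof}
The $|\C|+Nd$ linear equations
\[
\sum_{i=1}^N x_{K,i}=1\quad(K\in\C),\qquad
\sum_{K\in\C}x_{K,i}\,a(K)=\frac{a(\C)}N\quad(1\le i\le N)
\]
have the solution $x_{K,i}=1/N$. Take a nonnegative real solution with as few nonzero entries as possible. The columns belonging to these entries are linearly independent, since otherwise we could move along a dependency until one more entry vanishes. So there are at most $|\C|+Nd$ nonzero entries. Every $K\in\C$ has at least one. Hence all but at most $Nd$ blocks have exactly one, and it equals $1$.

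Put each $K$ into one set $\C_i$ with $x_{K,i}>0$. Only the exceptional blocks contribute to $a(\C_i)-\sum_K x_{K,i}\,a(K)$, and each contributes at most $\qbinom{k}{t}{q}$ to its norm.
\end{proof}

The second lemma expresses every small error through one small set of blocks.

\begin{lem}\label{lem:lattice}
\textup{(a)} There is a positive integer $m$, independent of $n$, with $m\Z^d\subseteq\Lambda$.

\textup{(b)} There is a set $\cS$ of $O(d)$ blocks such that every $y\in\Lambda$ can be written as $\sum_{K\in\cS}z_K\,a(K)$ with integers $z_K=O(\|y\|+d)$.
\end{lem}

\begin{proof}
(a) Given a $t$-subspace $T$, fix a $(k+t)$-subspace $U_T\supseteq T$. For $0\le j\le t$, let $u_j$ be the sum of $a(K)$ over the blocks $K\subseteq U_T$ with $\dim(K\cap T)=j$. Let $v_j$ be the characteristic vector of the set of $t$-subspaces $T'\subseteq U_T$ with $\dim(T'\cap T)=j$. The stabilizer of $T$ in $\GL(U_T)$ is transitive on each of these sets, so
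\[
u_j=\sum_{i=0}^t c_{ji}v_i
\]
with integers $c_{ji}$ independent of $n$ and $T$. Clearly $c_{ji}=0$ for $i>j$. Also $c_{jj}>0$: as $T$ has codimension $k$ in $U_T$, each $T'$ extends to a block $K\subseteq U_T$ with $K\cap T=T'\cap T$.

Thus $m=\det(c_{ji})$ is positive, and by Cramer's rule $mv_t$ is an integer combination of the $u_j$. But $v_t$ is the unit vector $e_T$. So $me_T$ is an integer combination of the $a(K)$ with $K\subseteq U_T$, with coefficients $O(1)$.

(b) Start with the subgroup $m\Z^d$, and keep adjoining a vector $a(K)$ not yet in the subgroup until $\Lambda$ is reached. The index in $\Z^d$ starts at $m^d$ and is at least halved in each step. So the blocks $K_1,\dots,K_\ell$ used satisfy $\ell\le d\log_2m$. Let $\cS$ consist of these blocks and all blocks in the $d$ spaces $U_T$. Every $y\in\Lambda$ has the form
\[
y=\sum_{j=1}^{\ell} b_j\,a(K_j)+\sum_T x_T\,me_T
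\]
with integers $0\le b_j<m$ and $x\in\Z^d$, and then $\|x\|=O(\|y\|+d)$. Now substitute the expressions for $me_T$ from (a).
\end{proof}

A \emph{switch} for a block $K$ is a set of blocks partitioned into $N$ parts such that, for some $w\in\Lambda$, the map $a$ takes the value $w-a(K)$ on one part and the value $w$ on each of the others. We call the first part the \emph{short part}. By deciding which class receives the short part, we can subtract $a(K)$ from any class we like. The third lemma supplies many disjoint switches.

\begin{lem}\label{lem:switch}
There is a constant $\varepsilon>0$ such that, for every block $K$ and every set $\cF$ of at most $\varepsilon q^{(k-t)n}$ blocks, some switch for $K$ of size $O(1)$ is disjoint from $\cF$.
\end{lem}

\begin{proof}
Let $E$ be the smallest extension field of $\F_q$ with $|E|\ge\max(q^k,N)$, and let $X$ be a $k$-subspace of $E$. Identify $X\times E$ with a subspace of $V$ so that $X\times\{0\}=K$. Choose distinct $\gamma_1,\dots,\gamma_N\in E$ with $\gamma_1=0$. Let $\cP_i$ consist of the graphs $\{(x,f(x))\mid x\in X\}$ of the $\F_q$-linear maps
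\[
f(x)=\beta_0x+\beta_1x^q+\dots+\beta_{t-1}x^{q^{t-1}}+\gamma_ix^{q^t},
\qquad \beta_0,\dots,\beta_{t-1}\in E.
\]
Two distinct polynomials of degree at most $q^t$ agree in at most $q^t$ points. So these $N|E|^t$ graphs are distinct blocks, and any two meet in dimension at most $t$.

A $t$-subspace of such a graph is the graph of a linear map $Y\to E$, where $Y$ is a $t$-subspace of $X$. For fixed $i$ and $Y$, the $|E|^t$ polynomials $f$ have distinct restrictions to $Y$, because their differences have degree less than $|Y|$. Hence each of the $|E|^t$ linear maps $Y\to E$ occurs exactly once. This shows that $a(\cP_1)=\dots=a(\cP_N)$. Since $K\in\cP_1$, the set
\[
\G=(\cP_1\setminus\{K\})\cup\cP_2\cup\dots\cup\cP_N
\]
is a switch for $K$.

So is $\alpha\G$ for every $\alpha\in\GL(V)$ with $\alpha K=K$. Choose such an $\alpha$ uniformly at random. For each $B\in\G$, the space $(\alpha B+K)/K$ is uniformly distributed among the subspaces of $V/K$ of some fixed dimension $h$ with $k-t\le h\le k$. There are at least $q^{h(n-k-h)}\ge q^{(k-t)(n-2k)}$ of these. Thus the expected size of $\alpha\G\cap\cF$ is at most $|\G|\,|\cF|\,q^{-(k-t)(n-2k)}$, which is less than $1$ if $\varepsilon$ is small enough.
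\end{proof}

Fix $\cS$ as in Lemma~\ref{lem:lattice}. There is a positive integer $r=O(d)$ such that any vectors $y_1,\dots,y_N\in\Lambda$ with sum zero and norms at most $Nd\qbinom{k}{t}{q}$ can be written as
\begin{equation}\label{eq:z}
y_i=\sum_{K\in\cS}z_{K,i}\,a(K),\qquad
z_{K,i}\in\Z,\quad |z_{K,i}|\le r,\quad \sum_{i=1}^N z_{K,i}=0.
\end{equation}
Indeed, apply Lemma~\ref{lem:lattice}(b) to $y_1,\dots,y_{N-1}$ and let the last equation define $z_{K,N}$.

\paragraph{Algorithm A.} Suppose that $k>3t$, that $n$ is sufficiently large, and that \eqref{eq:nec} holds. The following steps produce a large set $\B_1,\dots,\B_N$.
\begin{enumerate}
\item[\textbf{A1}.] [\emph{Reserve}.] Choose $Nr$ switches for each $K\in\cS$, with all $Nr|\cS|$ switches pairwise disjoint. Let $\C$ be the set of blocks that lie in none of them.
\item[\textbf{A2}.] [\emph{Round}.] Split $\C$ into $\C_1,\dots,\C_N$ by Lemma~\ref{lem:round}, and put $\C_i$ into $\B_i$.
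\item[\textbf{A3}.] [\emph{Expand}.] Write the errors $y_i=a(\C_i)-a(\C)/N$ in the form \eqref{eq:z}.
\item[\textbf{A4}.] [\emph{Correct}.] Add one part of every switch to each $\B_i$. Among the $Nr$ switches for $K$, let exactly $r+z_{K,i}$ give their short part to $\B_i$.
\end{enumerate}

\section{The Existence of $LS_q[N](t,k,n)$}
\label{sec:existence}

We first verify the algorithm and then find dimensions $n$ to which it applies.

\begin{lem}\label{lem:alg}
If $k>3t$, then an $LS_q[N](t,k,n)$ exists for every sufficiently large $n$ that satisfies \eqref{eq:nec}.
\end{lem}

\begin{proof}
Step A1 uses $O(d^2)=O(q^{2tn})$ blocks in total. Since $2t<k-t$, Lemma~\ref{lem:switch} lets us choose the switches one after another, each avoiding the earlier ones.

Let $W\in\Lambda$ be the sum of the vectors $w$ of all these switches. A switch $\G$ for $K$ has $a(\G)=Nw-a(K)$. Summing over all blocks and dividing by $N$ gives
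\begin{equation}\label{eq:total}
\lambda\one=\frac{a(\C)}N+W-r\,a(\cS).
\end{equation}
By \eqref{eq:nec} it follows that $a(\C)/N\in\Lambda$. So the errors $y_i$ lie in $\Lambda$. They have sum zero and obey the bound of Lemma~\ref{lem:round}, so A3 is possible. For each $K$ the integers $r+z_{K,i}$ are nonnegative with sum $Nr$, so A4 is possible.

Every block now lies in exactly one class, and by \eqref{eq:z} and \eqref{eq:total}
\begin{align*}
a(\B_i)&=a(\C_i)+W-\sum_{K\in\cS}(r+z_{K,i})\,a(K)\\
&=a(\C_i)-y_i+W-r\,a(\cS)=\lambda\one.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the constant of Lemma~\ref{lem:lattice}(a) as $m=m_1m_2$, where $m_1$ divides a power of $q$ and $m_2$ is coprime to $q$. Put $D=(q-1)(q^2-1)\cdots(q^{k-t}-1)$. The number $NDm_2$ is coprime to $q$, so it divides $q^{n-t}-1$ for infinitely many $n$. For these $n$,
\[
\lambda=\frac{(q^{n-t}-1)(q^{n-t-1}-1)\cdots(q^{n-k+1}-1)}{ND}
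\]
is an integer multiple of $m_2$, and hence $m_1\lambda\one\in m\Z^d\subseteq\Lambda$. Also $N\lambda\one\in\Lambda$, as it is the sum of all $a(K)$. Since $m_1$ and $N$ are coprime, $\lambda\one\in\Lambda$. Lemma~\ref{lem:alg} now gives a large set for every sufficiently large such $n$, and it is nontrivial once $n>k+t$.
\end{proof}

\section{Further Results}
\label{sec:furtherresults}

Counting the blocks through an $i$-subspace shows that an $LS_q[N](t,k,n)$ can exist only if
\begin{equation}\label{eq:div}
N\ \Big|\ \qbinom{n-i}{k-i}{q}\qquad(0\le i\le t).
\end{equation}
These $q$-binomial coefficients are congruent to $1$ modulo $q$. So the coprimality assumption in Theorem~\ref{thm:main} cannot be dropped.

With one result from the literature, which was not needed above, we obtain all large admissible dimensions. Ray-Chaudhuri and Singhi \cite{RS} proved the following for fixed $q,t,k,n$. If $\mu$ is sufficiently large and $\qbinom{k-i}{t-i}{q}$ divides $\mu\qbinom{n-i}{t-i}{q}$ for $0\le i\le t$, then some multiset of blocks covers every $t$-subspace exactly $\mu$ times.

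\begin{thm}
Fix $q$, $N\ge2$, $t\ge1$, and $k>3t$. For sufficiently large $n$, an $LS_q[N](t,k,n)$ exists if and only if \eqref{eq:div} holds.
\end{thm}

\begin{proof}
Assume \eqref{eq:div}. Since
\[
\lambda\qbinom{n-i}{t-i}{q}=\frac1N\qbinom{n-i}{k-i}{q}\qbinom{k-i}{t-i}{q},
\]
the cited result applies to $\mu=s\lambda$ and to $\mu=(s+1)\lambda$ for a large integer $s$. Subtracting the two multisets gives $\lambda\one\in\Lambda$, and Lemma~\ref{lem:alg} applies.
\end{proof}

For example, take $q=2$, $N=3$, and $t=2$ as in \cite{BKOW}. If $n\equiv2\pmod{18}$, then $27$ divides $2^{n-2}-1$. The identity $\qbinom{u}{j}{2}=\frac{2^u-1}{2^j-1}\qbinom{u-1}{j-1}{2}$ for $j=5,6,7$, with denominators $31$, $63$, and $127$, then gives \eqref{eq:div} for $k=7$. Hence an $LS_2[3](2,7,n)$ exists for all sufficiently large $n\equiv2\pmod{18}$.

\begin{thebibliography}{99}

\bibitem{BJ}
J.~Bao and L.~Ji.
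\newblock {Large Sets of $t$-Designs over Finite Fields Exist for All $t$}.
\newblock {\em Designs, Codes and Cryptography}, 90, 2022.

\bibitem{BF}
J.~Beck and T.~Fiala.
\newblock {``Integer-Making'' Theorems}.
\newblock {\em Discrete Applied Mathematics}, 3:1--8, 1981.

\bibitem{BKKL}
M.~Braun, M.~Kiermaier, A.~Kohnert, and R.~Laue.
\newblock {Large Sets of Subspace Designs}.
\newblock arXiv:1411.7181, 2014.

\bibitem{BKOW}
M.~Braun, A.~Kohnert, P.~\"Osterg\aa rd, and A.~Wassermann.
\newblock {Large Sets of $t$-Designs over Finite Fields}.
\newblock arXiv:1305.1455, 2013.

\bibitem{Del}
P.~Delsarte.
\newblock {Bilinear Forms over a Finite Field, with Applications to Coding Theory}.
\newblock {\em Journal of Combinatorial Theory, Series A}, 25:226--241, 1978.

\bibitem{FLV}
A.~Fazeli, S.~Lovett, and A.~Vardy.
\newblock {Nontrivial $t$-Designs over Finite Fields Exist for All $t$}.
\newblock arXiv:1306.2088, 2013.

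\bibitem{Gab}
E.~M.~Gabidulin.
\newblock {Theory of Codes with Maximum Rank Distance}.
\newblock {\em Problems of Information Transmission}, 21:1--12, 1985.

\bibitem{KSS}
P.~Keevash, A.~Sah, and M.~Sawhney.
\newblock {The Existence of Subspace Designs}.
\newblock arXiv:2212.00870, 2022.

\bibitem{KLW}
M.~Kiermaier, R.~Laue, and A.~Wassermann.
\newblock {A New Series of Large Sets of Subspace Designs over the Binary Field}.
\newblock arXiv:1603.06976, 2016.

\bibitem{KK}
R.~Koetter and F.~Kschischang.
\newblock {Coding for Errors and Erasures in Random Network Coding}.
\newblock {\em IEEE Transactions on Information Theory}, 54:3579--3591, 2008.

\bibitem{KLP}
G.~Kuperberg, S.~Lovett, and R.~Peled.
\newblock {Probabilistic Existence of Regular Combinatorial Structures}.
\newblock arXiv:1302.4295, 2013.

\bibitem{LRV}
S.~Lovett, S.~Rao, and A.~Vardy.
\newblock {Probabilistic Existence of Large Sets of Designs}.
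\newblock arXiv:1704.07964, 2017.

\bibitem{RS}
D.~K.~Ray-Chaudhuri and N.~M.~Singhi.
\newblock {$q$-Analogues of $t$-Designs and Their Existence}.
\newblock {\em Linear Algebra and its Applications}, 114/115:57--68, 1989.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
\newblock {A Dirac-Type Theorem for $3$-Uniform Hypergraphs}.
\newblock {\em Combinatorics, Probability and Computing}, 15:229--251, 2006.

\end{thebibliography}
\end{document}
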